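\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\MV}{{\mathcal M}{\mathcal V}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Ad}{{\mathbb A}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Spin}{\operatorname{Spin}}
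\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[An effective cone theorem]
{An effective Kawamata-Morrison cone theorem for irreducible
holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective version of the Kawamata-Morrison cone conjecture for
projective irreducible holomorphic symplectic manifolds of Picard number
$\rho\geq 3$, in every deformation class. If the Picard lattice has
discriminant $\Delta$, then the least number of simplicial cones in a
fundamental domain is $\Delta^{(\rho-1)/2+o(1)}$. This many suffice even if
the cones must be spanned by integral classes of square $O(\Delta)$, which is
the best possible order. There is also a convex fundamental domain spanned by
integral classes of degree polynomial in $\Delta$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

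Let $X$ be a projective {\em irreducible holomorphic symplectic manifold}.
Thus $X$ is simply connected, and its holomorphic $2$-forms are the multiples
of a single symplectic form. The Beauville-Bogomolov-Fujiki pairing makes
$\Lambda:=H^{1,1}(X,\ZZ)$ a lattice of signature $(1,\rho-1)$. We write
$\Delta$ for the absolute value of its discriminant. Let
$\Amp_X\subset\C\subset\Lambda_\RR$ be the ample cone and the positive cone.
For a convex cone $P\subset\C$, denote by $P^+$ the convex hull of the rational
points of its closure. For the ample cone and for the interior of the movable
cone we obtain in this way the cones $\Nef_X^+$ and $\MV_X^+$.

\begin{defi}
A cone is {\em rational polyhedral} if it is spanned by finitely many classes
of $\Lambda$, and {\em simplicial} if these can be taken linearly independent.
A {\em fundamental domain} for a group acting on $P^+$ is a closed subset whose
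translates, under the image of the group in $O(\Lambda)$, cover $P^+$ and have
pairwise disjoint interiors.
\end{defi}

Morrison's form of the cone conjecture asks for a rational polyhedral cone
whose $\Aut(X)$-translates cover $\Nef_X^+$ \cite{morrison}. Kawamata's form
asks for one which is a fundamental domain \cite{kawamata}. Sterk treated $K3$
surfaces \cite{sterk}. Markman and Yoshioka constructed a rational polyhedral
fundamental domain in $\Nef_X^+$, assuming that primitive extremal classes have
bounded square \cite[Theorem 1.3]{MY}. Amerik and Verbitsky proved that this
assumption holds whenever $b_2(X)\geq5$ \cite{AV2,AV3}. There are extensions to
singular symplectic varieties \cite{LMP} and to finite quotients \cite{gachet}.
All of these are existence theorems, and they do not bound the number or the
size of the classes spanning the domain. Our main result bounds both.

\begin{thm}\label{thm-main}
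Fix a deformation class and a number $\epsilon>0$. There is a constant $C$
such that every projective $X$ in the class with $\rho\geq3$ carries an
integral ample class $h$, with $(h,h)\leq C\Delta$, for which the following
hold.
\begin{enumerate}
\item\label{upper}
The action of $\Aut(X)$ on $\Nef_X^+$ has a fundamental domain which is a union
of at most $C\Delta^{(\rho-1)/2+\epsilon}$ simplicial cones, spanned by integral
classes $v$ with
\[
(v,v)\leq C\Delta,\qquad (v,h)\leq C\Delta^{2\rho}.
\]
In particular, at most $\rho\, C\Delta^{(\rho-1)/2+\epsilon}$ such classes span
a cone $\Pi$ with $\Aut(X)\cdot\Pi=\Nef_X^+$.
\item\label{lower}
If the translates of finitely many rational polyhedral subcones of $\Nef_X^+$
cover $\Nef_X^+$, then the numbers of extremal rays of these subcones add up to
at least $C^{-1}\Delta^{(\rho-1)/2-\epsilon}$.
\item\label{convex}
The action of $\Aut(X)$ on $\Nef_X^+$ has a fundamental domain which is a single
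rational polyhedral cone, spanned by integral classes $v$ with
$(v,h)\leq C\Delta^{6\rho^2}$.
\end{enumerate}
The same is true for the action of $\Bir(X)$ on $\MV_X^+$, with $h$ in the
interior of the movable cone.
\end{thm}

By part (\ref{lower}), the exponent $(\rho-1)/2$ is the right one for every $X$.
The bound on $(v,v)$ is optimal as well (Remark \ref{rem-square}), and the
hypothesis $\rho\geq3$ is necessary (Remark \ref{rem-rank-two}). So we obtain
Morrison's form of the conjecture with the optimal exponents for the number of
rays and for their squares. We do not know whether a {\em convex} fundamental
domain can attain these two bounds, and we do not claim that the exponents in
the bounds for $(v,h)$ are optimal.

\begin{rem}
Nef line bundles on $X$ are semiample, by the recent proofs of the SYZ
conjecture \cite{EM,openai}. Hence $\Nef_X^+$ is also the effective nef cone
used by Kawamata. By \cite[Cor. 1.3]{EM} there are finitely many deformation
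classes with $b_2\geq5$ in each dimension, so $C$ can be chosen to depend only
on $\dim X$ and $\epsilon$. Neither fact is used below.
\end{rem}

The proof also bounds generators of the automorphism group and of the monoid of
nef line bundles.

\begin{cor}[Corollary \ref{cor-generators} below]
In the setting of Theorem \ref{thm-main}, the group $\Aut(X)$ is generated by
automorphisms $g$ with $(h,g^*h)\leq C\Delta^{6\rho}$. Every nef line bundle on
$X$ is a tensor product of nef line bundles of square at most $C\Delta$.
\end{cor}

The closest earlier quantitative result known to us is due to Li and Margulis,
who bounded generators of the full orthogonal group of an integral quadratic
form polynomially in its coefficients \cite{LM}. The image of $\Aut(X)$ may have
infinite index in $O(\Lambda)$, and the walls of the ample cone need not be
mirrors of reflections. Our main task is to control these walls uniformly in
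$X$.

We borrow several ideas. The use of chambers and Dirichlet domains follows
\cite{MY,totaro}. The complexity of a hyperbolic manifold is bounded by its
volume, through a net in the thick part, in \cite{BGLM}. Fans are obtained from
convex hulls in \cite{EP,looijenga}. A spectral gap is turned into a distance
bound in \cite{GM}, and the uniform spectral gap of congruence groups is
applied to chambers of reflection groups in \cite{ABSW}.

\section{Proof of the effective cone theorem}\label{sec-proof}

Let $X$ be as in Theorem \ref{thm-main}. Note that $b_2(X)\geq\rho+2\geq5$. The
letters $C$ and $c$ denote positive constants, which may change from line to
line. They depend only on the deformation class and on the auxiliary numbers
($\epsilon$, $\tau$, $r$) fixed in the statement under discussion. A quantity is
{\em bounded} if its absolute value is at most such a constant.

Set $L:=H^2(X,\ZZ)$. The monodromy group $\Mon$ has finite index in $O(L)$
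\cite{verbitsky}, \cite[Theorem 8.2]{BL}. Let $\Gamma\subset O(\Lambda)$ be the
image of the group of Hodge isometries in $\Mon$. It acts on the hyperbolic
space
\[
\HH:=\{x\in\C \ : \ (x,x)=1\},
\]
of dimension $n:=\rho-1\geq2$. The distance is given by $\cosh d(x,y)=(x,y)$.
An isometry $g$ of $\Lambda$ is {\em stable} if
$(g-1)\Lambda^*\subset\Lambda$, where $\Lambda^*$ is the dual lattice. Let
$\Gamma_{st}$ be the group of stable isometries preserving $\C$.

\begin{lem}\label{lem-group}
\begin{enumerate}
\item\label{index}
The group $\Gamma\cap\Gamma_{st}$ has bounded index in $\Gamma$ and in
$\Gamma_{st}$.
\item\label{gap}
Every Lipschitz function $F\in L^2(\HH/\Gamma)$ of mean zero satisfies
$\|\nabla F\|^2\geq\frac{3}{16}\|F\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{index})
Let $T$ be the orthogonal complement of $\Lambda$ in $L$. Since
$L\subset\Lambda^*\oplus T^*$, a stable isometry extends, by the identity on
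$T$, to a Hodge isometry of $L$. So the index in $\Gamma_{st}$ is at most
$[O(L):\Mon]$. The Hodge isometries of $T$ preserve a definite form. They form
a finite group, whose order is bounded in terms of $b_2$ by Minkowski's theorem.
Hence the Hodge isometries $g\in\Mon$ acting trivially on $T$ and on $L^*/L$
have bounded index among all of them. For such $g$ we have
$(g-1)L^*\subset L\cap\Lambda_\QQ=\Lambda$. As $L^*$ projects onto $\Lambda^*$,
the restriction of $g$ to $\Lambda$ is stable.

(\ref{gap})
The space $L_\QQ$ is isotropic, of dimension at least $5$ and real Witt index at
least $2$. Therefore every arithmetic subgroup of $\Spin(L_\QQ)$ contains a
congruence subgroup \cite{kneser,raghunathan}; see also
\cite[Theorems 2 and 3]{PR}. Apply this to the preimage of $\Mon$ and intersect
with $\Spin(\Lambda_\QQ)$, which acts trivially on $T$. We find that $\Gamma$
contains the image $\Gamma'$ of a congruence subgroup of $\Spin(\Lambda_\QQ)$.

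It is known that the non-zero spectrum of $\HH/\Gamma'$ lies in $[3/16,\infty)$.
For $n=2$ this is Selberg's theorem combined with the Jacquet-Langlands
correspondence \cite{vigneras}. For $n>2$ we recall the argument of Burger and
Sarnak. The non-zero spectrum below $(n-1)^2/4$ consists of eigenvalues
$s(n-1-s)$, $0<s<(n-1)/2$, whose spherical functions decay exactly like
$e^{-st}$. Restrict such a function to the spin group of a rational subspace of
signature $(1,2)$. By \cite[Theorem 1.1]{BS}, the result is an average of
spherical functions in the automorphic dual of that group. The constant function
does not contribute, so the restriction is $O(e^{-t/4})$, by the case $n=2$.
Thus $s\geq1/4$ and $s(n-1-s)\geq3/16$.
\end{proof}

Let $P$ be either $\Amp_X$ or the interior of the movable cone. Let
$G\subset O(\Lambda)$ be the image of $\Aut(X)$ or of $\Bir(X)$, respectively.
There are an integer $N\geq1$, depending only on the deformation class, and a
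$\Gamma$-invariant set $W=-W\subset\Lambda$, such that
\begin{itemize}
\item $-N\leq(w,w)<0$ for all $w\in W$;
\item $P$ is a {\em chamber}, that is, a connected component of the complement
in $\C$ of the {\em walls} $w^\perp$, $w\in W$;
\item $G$ is the stabilizer of $P$ in $\Gamma$.
\end{itemize}
For the ample cone, $W$ is the set of primitive MBM classes of type $(1,1)$, and
the three properties are \cite[Sec. 3.2]{AV3}, \cite[Theorem 6.2]{AV1}, and the
Torelli theorem \cite[Theorem 1.3]{markman}. For the movable cone, $W$ consists
of the primitive classes proportional to stably prime exceptional classes
\cite[Theorem 6.18 and Lemma 6.22]{markman}. Their squares are bounded, because
the reflections in them preserve $L$. Nothing else about $X$ will be needed. Set
\[
P_1:=P\cap\HH,\qquad \Pb_1:=\Pb\cap\HH,\qquad V:=\vol(P_1/G),
\]
where $\Pb$ is the closure of $P$ in $\Lambda_\RR$.

A point $x\in\HH$ determines a Euclidean norm on $\Lambda_\RR$,
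\[
|v|_x^2:=2(v,x)^2-(v,v),
\]
in which $\Lambda$ has covolume $\sqrt\Delta$. In an orthonormal basis beginning
with $x$ one checks that
\begin{equation}\label{eq-norm}
|(u,v)|\leq|u|_x|v|_x,\qquad |v|_y\leq e^{d(x,y)}|v|_x,
\end{equation}
that $(v,x)\leq|v|_x\leq\sqrt2\,(v,x)$ for $v\in\overline\C$, and that for
$w\in W$
\begin{equation}\label{eq-wall}
\sinh d(x,w^\perp)=\frac{|(x,w)|}{\sqrt{-(w,w)}},\qquad
|w|_x\leq\sqrt N\,e^{d(x,w^\perp)}.
\end{equation}
In particular, the walls are locally finite in $\HH$. We say that $x$ is
{\em $\tau$-thick} if $|v|_x\geq\tau$ for all non-zero $v\in\Lambda$. We always
assume that $0<\tau\leq\tau_0:=1/(2\sqrt N)$.

The next four propositions are proven in Sections \ref{sec-fan},
\ref{sec-volume}, \ref{sec-diameter} and \ref{sec-dirichlet}, respectively.

\begin{prop}\label{prop-fan}
There is a $G$-invariant fan of rational polyhedral cones with support $P^+$,
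whose maximal cones have dimension $\rho$ and form at most $CV$ orbits. Each
maximal cone has a bounded number of extremal rays. It contains a $c$-thick point
$z$ such that the primitive generators $v$ of these rays satisfy
$|v|_z\leq C\sqrt\Delta$.
\end{prop}

\begin{prop}\label{prop-volume}
For every $\epsilon>0$ we have
\[
c\,\Delta^{(\rho-1)/2-\epsilon}\leq\vol(\HH/\Gamma)\leq
C\Delta^{(\rho-1)/2+\epsilon}.
\]
\end{prop}

\begin{prop}\label{prop-diameter}
We have $c\vol(\HH/\Gamma)\leq V\leq\vol(\HH/\Gamma)$. Any two $\tau$-thick points
$y,y'\in\Pb_1$ satisfy $d(Gy,y')\leq4\log V+C$.
\end{prop}

The {\em Dirichlet domain} of a class $h\in P$ is
\[
D_h:=\{x\in\Pb \ : \ (x,h)\leq(x,gh) \ \mbox{for all} \ g\in G\}.
\]

\begin{prop}\label{prop-dirichlet}
There is a class $h\in P\cap\Lambda$, with trivial stabilizer in $G$ and with
$(h,h)\leq C\Delta$, such that $y:=h/\sqrt{(h,h)}$ is $c$-thick and the following
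hold.
\begin{enumerate}
\item If a wall $w^\perp$ meets $D_h\cap\HH$, then $d(y,w^\perp)\leq6\log V+C$.
\item If $g\in G$ and $gD_h$ meets $D_h\cap\HH$, then $d(y,gy)\leq12\log V+C$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $h$ and $y$ from Proposition \ref{prop-dirichlet}. By Proposition
\ref{prop-diameter}, the estimates of Proposition \ref{prop-volume} hold for $V$.
With $\epsilon=1/4$ they give
\begin{equation}\label{eq-V}
\Delta V^4\leq C\Delta^{2\rho},\qquad \Delta V^{12}\leq C\Delta^{6\rho}.
\end{equation}

(\ref{upper})
Subdivide the fan of Proposition \ref{prop-fan} barycentrically, the barycenter
of a face being the sum of the primitive generators of its rays. We get a
$G$-invariant simplicial fan with at most $CV$ orbits of maximal cones. An
element of $G$ preserving one of these cones preserves a full flag of faces and
fixes their barycenters, so it is the identity. Hence the union of one maximal
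cone from each orbit is a fundamental domain.

The barycenters $v$ spanning such a cone satisfy $|v|_z\leq C\sqrt\Delta$, for a
$c$-thick point $z\in\Pb_1$. Thus $(v,v)\leq C\Delta$. By Proposition
\ref{prop-diameter} we may choose the cone in its orbit so that
$d(y,z)\leq4\log V+C$. Then $(v,h)\leq|v|_y|h|_y\leq C\Delta V^4$, and
(\ref{eq-V}) applies. For $\Pi$ take the convex hull of the fundamental domain.

(\ref{lower})
The convex hull of $k$ points of $\HH$ has volume at most $Ck$, by a theorem of
Benjamini and Eldan \cite{BE}. By Fatou's lemma this remains true if some of the
points are at infinity. The intersections of the given cones with $\HH$ have
total volume at least $V$. So the numbers of their rays add up to at least $cV$.

(\ref{convex})
The translates of $\Pi$ cover $P^+$, and $h$ has trivial stabilizer. By a lemma
of Totaro and Looijenga, this implies that $D_h$ is a rational polyhedral
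fundamental domain for $P^+$; see \cite[Lemma 2.2]{totaro},
\cite[Sec. 4]{looijenga}, \cite[Lemma 2.8]{MY}. A facet of $D_h$ has dimension
at least $2$, so its relative interior lies in $\C$. Near a point of $\C$, the
cone $D_h$ is cut out by finitely many walls and hyperplanes $(gh-h)^\perp$.
Moreover, $D_h\cap(gh-h)^\perp\subset gD_h$. Proposition \ref{prop-dirichlet} now
shows that each facet is orthogonal to a non-zero class $u\in\Lambda$ with
\[
|u|_y\leq C\sqrt\Delta\,V^{12}\leq C\Delta^{6\rho}.
\]
An extremal ray is orthogonal to $\rho-1$ independent classes of this kind. Its
primitive generator $v$ thus satisfies
$|v|_y\leq C\Delta^{1/2+6\rho(\rho-1)}$, by fact (G3) of Section \ref{sec-fat}.
Hence $(v,h)\leq C\Delta^{6\rho^2}$.
\end{proof}

\begin{cor}\label{cor-generators}
The group $G$ is generated by elements $g$ with $(h,gh)\leq C\Delta^{6\rho}$. The
monoid $\Pb\cap\Lambda$ is generated by classes of square at most $C\Delta$.
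\end{cor}

\begin{proof}
The sets $gD_h\cap\HH$ form a locally finite closed cover of the connected set
$\Pb_1$. So the elements in Proposition \ref{prop-dirichlet}(2) generate $G$,
and they satisfy $(h,gh)\leq C\Delta V^{12}$. A class of $\Pb\cap\Lambda$ has the
form $\sum a_iv_i$, where $a_i\geq0$ and $v_1,\dots,v_\rho$ are the barycenters
spanning a cone of the subdivided fan. It is a sum of copies of the $v_i$ and of
the integral class $v:=\sum(a_i-\lfloor a_i\rfloor)v_i$, and
$|v|_z\leq C\sqrt\Delta$.
\end{proof}

\begin{rem}\label{rem-square}
Suppose that a primitive class $v$ with $(v,v)>0$ spans an extremal ray of the
nef cone. Then $v$ lies on $\rho-1$ independent walls. The corresponding classes
of $W$, together with $v$, span a sublattice of discriminant at most
$N^{\rho-1}(v,v)$ in absolute value. Thus $(v,v)\geq c\Delta$. Every family of
cones as in Theorem \ref{thm-main}(\ref{lower}) has a ray in the orbit of
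$\RR_{\geq0}v$, so the bound $(v,v)\leq C\Delta$ is optimal for such $X$.
Examples with unbounded $\Delta$ are the $K3$ surfaces with Picard lattice
$\langle2m\rangle\oplus K$, where $K$ is spanned by $\rho-1$ simple roots of
$E_8(-1)^{\oplus2}$.
\end{rem}

\begin{rem}\label{rem-rank-two}
For $\rho=2$ there is no polynomial bound on the degrees $(v,h)$. Let $\phi$ be
the golden ratio and $q=5^k$, $k\geq1$. Take a $K3$ surface whose Picard lattice
is $\ZZ[\phi]$, with $(v,v)$ equal to $2q$ times the norm of $v$. Then
$\Delta=5q^2$ and $\Amp_X=\C$. The isometries of determinant $1$ preserving $\C$
are the powers of $\phi^2$. A stable one is congruent to $1$ modulo $q$, and
$\phi^2$ has order $2q$ modulo $q$. Lemma \ref{lem-group}(\ref{index}), whose
proof is valid in any rank, shows that $\HH/G$ has length at least $cq$. So for
every integral ample class $h$, every rational polyhedral fundamental domain has
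a ray whose primitive generator satisfies $(v,h)\geq\cosh(c\sqrt\Delta)$.
\end{rem}

\section{A chamber contains a ball near each thick point}\label{sec-fat}

Let $x$ be $\tau$-thick, and write $|v|$ for $|v|_x$. The number of vectors of
$\Lambda$ of bounded length is bounded. We also use three standard facts from
the geometry of numbers. Let $v_1,\dots,v_k\in\Lambda$ be linearly independent.
\begin{itemize}
\item[(G1)] We have $|v_1\wedge\dots\wedge v_k|\geq c$, by Minkowski's theorem.
\item[(G2)] Call the $v_i$ {\em almost orthogonal} if
$\prod|v_i|\leq C|v_1\wedge\dots\wedge v_k|$. In that case every
$v=\sum a_iv_i$ satisfies $|a_i||v_i|\leq C|v|$, by Cramer's rule. Every
sublattice has an almost orthogonal basis, by Hermite's theorem.
\item[(G3)] The lattice $\Lambda\cap v_1^\perp\cap\dots\cap v_k^\perp$ has
covolume at most $\sqrt\Delta\prod|v_i|$, since the $(v_i,\cdot)$ are integral
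linear forms of norm $|v_i|$.
\end{itemize}
By (G2), $\Lambda$ has a basis of vectors of length at most $C\sqrt\Delta$, whose
dual basis consists of vectors of bounded length. Note also that a vector $v$
with $|v-x|\leq1/2$ belongs to $\C$, and its ray meets $\HH$ at distance less
than $1$ from $x$.

For a primitive isotropic class $\lambda\in\Lambda\cap\overline\C$, consider the
horoball $B_\lambda:=\{x\in\HH : |\lambda|_x<\tau\}$. We use upper half space
coordinates $\HH=\RR^{n-1}\times\RR_{>0}$ in which
$B_\lambda=\RR^{n-1}\times(1,\infty)$.

\begin{lem}\label{lem-cusp}
The set of $\tau$-thick points is the complement of the union of the $B_\lambda$.
Distinct horoballs are at distance greater than $1$. Every wall meeting
$\overline{B}_\lambda$ is vertical. If $\Pb_1$ meets $B_\lambda$, then
$\lambda\in\Pb$ and $\Pb_1\cap\overline B_\lambda=Q\times[1,\infty)$, with $Q$
convex.
\end{lem}

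\begin{proof}
We use (\ref{eq-norm}) and the integrality of the pairing. If $v\in\Lambda$ and
$|v|_x<1$, then $(v,v)=0$. If $x\in\overline B_\lambda$ and
$x'\in\overline B_{\lambda'}$, with $\lambda\neq\lambda'$, then
$1\leq(\lambda,\lambda')\leq\tau^2e^{d(x,x')}$, so $d(x,x')\geq\log4$. If
$w^\perp$ meets $\overline B_\lambda$, then $|(w,\lambda)|\leq\tau\sqrt N<1$, so
$(w,\lambda)=0$. The last statement follows.
\end{proof}

Vertical projection of each horoball to its boundary therefore defines a
continuous retraction $\pi$ of $\HH$ onto the set of $\tau$-thick points. It
commutes with $\Gamma$, and it maps $P_1$, $\Pb_1$, and every wall into itself.

Let $W_P$ be the set of classes in $W$ which are positive on $P$.

\begin{lem}\label{lem-fat}
There is a constant $0<\delta\leq1/4$ with the following property. For every
$\tau$-thick point $x\in\Pb_1$ there is a vector $\hat x$, with
$|\hat x-x|_x\leq1/4$, such that
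\[
(\hat x,w)\geq\delta|w|_x\quad\mbox{for all} \ w\in W_P.
\]
In particular, the ball $\{v : |v-\hat x|_x<\delta\}$ is contained in $P$.
\end{lem}

\begin{proof}
Every $w\in W_P$ satisfies $(x,w)\geq0$. If $|w|^2\geq2N$, then
$(x,w)\geq|w|/2$. Let $E$ be the finite set of the remaining $w\in W_P$. If $E$
is empty, take $\hat x=x$. Otherwise, let $p$ be the shortest vector in the
convex hull of $E$. It is non-zero, being positive on $P$. By Carath\'eodory's
theorem, $p$ is a convex combination of affinely independent
$w_1,\dots,w_k\in E$ lying in the affine hyperplane through $p$ perpendicular to
$p$ in the Euclidean sense. They are linearly independent, so (G1) gives
\[
c\leq|w_1\wedge\dots\wedge w_k|
=|p\wedge(w_2-w_1)\wedge\dots\wedge(w_k-w_1)|\leq C|p|.
\]
The Euclidean product with $p/|p|$ has the form $(\xi,\cdot)$, with $|\xi|=1$,
and $(\xi,w)\geq|p|\geq c$ for $w\in E$. Take $\hat x:=x+\xi/4$.
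\end{proof}

\begin{lem}\label{lem-packing}
Let $r>0$, and let $x\in\Pb_1$ be $\tau$-thick.
\begin{enumerate}
\item\label{few} The number of $g\in\Gamma$ with $d(x,gx)\leq r$ is bounded.
\item\label{ball} The points of $P_1$ within distance $1$ of $x$ project to a
subset of $P_1/G$ of volume at least $c$. In particular, $V\geq c$.
\item\label{net} A set of $\tau$-thick points of $\Pb_1$, whose $G$-orbits are
pairwise at distance at least $r$, has at most $CV$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{few}) By Lemma \ref{lem-group}(\ref{index}) it is enough to count stable
$g$ with $d(x,gx)\leq2r$. Choose a basis of $\Lambda^*$ of bounded length. By
(\ref{eq-norm}), $g-1$ maps it to vectors of $\Lambda$ of bounded length, and
these determine $g$.

(\ref{ball}) By Lemma \ref{lem-fat} these points fill a volume at least $c$. By
part (\ref{few}) the projection has fibers of bounded cardinality on them.

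(\ref{net}) A ball of radius $1$ meets a bounded number of the orbits. So the
subsets of $P_1/G$ provided by part (\ref{ball}) overlap with bounded
multiplicity.
\end{proof}

\section{The number of cones is linear in the volume}\label{sec-fan}

Here we prove Proposition \ref{prop-fan}. We first solve the problem near a
thick point.

\begin{lem}\label{lem-local}
There is a constant $0<r\leq1$ such that the following holds for every
$\tau_0$-thick $x\in\Pb_1$. The points of $\Pb_1$ within distance $r$ of $x$ lie
in a cone spanned by a bounded number of classes $v\in\Pb\cap\Lambda$. These
classes satisfy $|v|_x\leq C\sqrt\Delta$, and their rays meet $\HH$ within
distance $1$ of $x$.
\end{lem}

\begin{proof}
Let $W':=\{w\in W : |(w,x)|\leq\beta\}$, where $0<\beta\leq1$ will be chosen in a
moment. The elements of $W'$ satisfy $|w|^2\leq N+2$, so their number is
bounded. Choose a basis $b_1,\dots,b_k\in W'$ of their real span $K$. It is
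almost orthogonal, by (G1). By (G2), every $v\in K$ satisfies
$|(v,x)|\leq C\beta|v|$, with $C$ independent of $\beta$. Fix $\beta$ with
$C\beta\leq1/2$. Then $K$ is negative definite, because $(v,v)=2(v,x)^2-|v|^2$.

Let $b_{k+1},\dots,b_\rho$ be an almost orthogonal basis of
$\Lambda\cap K^\perp$. The vectors $b_1,\dots,b_\rho$ are independent, and (G3)
yields
\[
\sqrt\Delta\leq|b_1\wedge\dots\wedge b_\rho|\leq\prod|b_i|\leq C\sqrt\Delta.
\]
So they are almost orthogonal, and $|b_i|\leq C\sqrt\Delta$. We use coordinates
with respect to this basis.

For $R>0$, let $\Omega$ be the smallest coordinate box with integral vertices
containing the ball of radius $\sqrt\Delta$ about $Rx$. By (G2), it lies in the
ball of radius $C_1\sqrt\Delta$ about $Rx$, for a constant $C_1$ independent of
$R$. Set
\[
\theta:=\tfrac12(2+N/\beta^2)^{-1/2},\qquad R:=C_1\sqrt\Delta/\theta.
\]
Then $|v-Rx|\leq\theta R\leq R/2$ on $\Omega$. A class $w\in W\setminus W'$
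satisfies $\theta|w|\leq|(w,x)|/2$, so $w^\perp$ misses $\Omega$. Hence
$\Omega\cap\Pb$ is the polytope cut out of $\Omega$ by the inequalities
$(w,\cdot)\geq0$, $w\in W'\cap W_P$. The coefficients $(w,b_i)$ of these
inequalities are bounded integers, since they vanish for $i>k$. So the polytope
has a bounded number of vertices, and their coordinates have bounded
denominators. Clearing denominators gives the classes $v$. The cone they span
contains every point of $\Pb$ within Euclidean distance
$\sqrt\Delta/R=\theta/C_1$ of $x$.
\end{proof}

Choose a maximal set $Z$ of $\tau_0$-thick points of $\Pb_1$, whose $G$-orbits
are pairwise at distance at least $r$. It has at most $CV$ elements, by Lemma
\ref{lem-packing}(\ref{net}). Apply Lemma \ref{lem-local} at each point of $Z$,
and rescale the resulting classes to have square $1$. Let $S$ consist of the
$G$-translates of these vectors and of all primitive isotropic classes in $\Pb$.

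\begin{lem}\label{lem-S}
\begin{enumerate}
\item\label{S1} If $z$ is $\tau$-thick, the number of $s\in S$ with $|s|_z$
bounded is bounded.
\item\label{S2} Every $x\in\Pb_1$ is a finite sum $\sum_{s\in S}a_ss$, with
$a_s\geq0$ and $\sum a_s\geq c$.
\item\label{S3} If $\lambda\in\overline\C$ is a primitive isotropic class and
$s\in S\setminus\{\lambda\}$, then $(s,\lambda)\geq c$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{S1}) The isotropic $s$ are lattice vectors of bounded length. The others
come from pairs $(g,z_0)\in G\times Z$ with $d(gz_0,z)$ bounded. There are
boundedly many $z_0$, because the orbits are $r$-separated, and boundedly many
$g$ for each, by Lemma \ref{lem-packing}(\ref{few}).

(\ref{S2}) If $x$ is $\tau_0$-thick, it lies within distance $r$ of $GZ$. So
$x=\sum a_ss$ with $d(s,x)\leq2$, and $1=(x,x)\leq\cosh(2)\sum a_s$. Otherwise
$x$ lies in a horoball $B_\lambda$, for $\tau=\tau_0$, with $\lambda\in S$. Then
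$x=a\pi(x)+t\lambda$, where $0<a\leq1$ and
\[
t=\frac{1-a^2}{2(x,\lambda)}\geq1-a.
\]
Now apply the first case to $\pi(x)$.

(\ref{S3}) If $s$ is isotropic, $(s,\lambda)$ is a positive integer. If not, $s$
is a $(\tau_0/3)$-thick point, and $(s,\lambda)=|\lambda|_s/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-fan}]
Consider real linear forms $\ell$ with $\ell\geq1$ on $S$. Let
$S_\ell:=\{s\in S:\ell(s)=1\}$, and let $\sigma_\ell$ be the cone spanned by
$S_\ell$. Call $\sigma_\ell$ a {\em cell} if it has dimension $\rho$. We have
$\ell'\geq\ell$ on $\sigma_\ell$ and $\ell\geq\ell'$ on $\sigma_{\ell'}$. Hence
$\sigma_\ell\cap\sigma_{\ell'}$ is spanned by $S_\ell\cap S_{\ell'}$ and is a face
of both cones. We show that the cells and their faces form the required fan.

{\em Step 1: the size of a cell.} Lemma \ref{lem-S}(\ref{S2}) gives
\begin{equation}\label{eq-ell}
\ell(x)\geq c\sqrt{(x,x)}\quad\mbox{for} \ x\in\Pb\cap\C.
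\end{equation}
Taking $x=s+s'$, we see that $(s,s')\leq C$ for all $s,s'\in S_\ell$. Choose
$s_1\neq s_2$ in $S_\ell$. Their sum has square at least $1$. Let $z\in\Pb_1$ be
the point on its ray. Then $|s|_z\leq C$ for all $s\in S_\ell$. A primitive
isotropic class $\lambda\in\overline\C$ differs from one of the $s_i$, so
$c\leq(s_i,\lambda)\leq C|\lambda|_z$. Hence $z$ is $c$-thick, and $S_\ell$ has
bounded cardinality, by Lemma \ref{lem-S}(\ref{S1}). By construction, the
primitive class on the ray of $s\in S$ is $ts$, with $t\leq C\sqrt\Delta$. This
proves the assertions about a single maximal cone.

{\em Step 2: the number of orbits.} Being $c$-thick, $z$ is at bounded distance
from a $\tau_0$-thick point of $\Pb_1$, hence from $GZ$. So every orbit of cells
contains a cell for which $|s|_{z_0}\leq C$ on $S_\ell$, for some $z_0\in Z$. By
Lemma \ref{lem-S}(\ref{S1}), each $z_0$ accounts for a bounded number of cells.
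There are thus at most $CV$ orbits.

{\em Step 3: the cells cover a dense subset of $P$.} On the cone spanned by $S$,
which contains $P$, define
\[
\varphi(x):=\sup\Big\{\sum a_s \ : \ x=\sum a_ss, \ a_s\geq0\Big\}.
\]
The pairing with any point of $\HH$ has a positive lower bound on $S$, so
$\varphi$ is finite. It is concave and homogeneous. Given $x\in P$, there is
therefore a linear form $\ell\geq\varphi$ with $\ell(x)=\varphi(x)$. In
particular $\ell\geq1$ on $S$. For $0\neq p\in\Pb$, (\ref{eq-ell}) shows that
$\ell(x+tp)\to\infty$ as $t\to\infty$, so $\ell(p)>0$. Thus $\ell$ is proper on
$\Pb$. It follows that $S_\ell$ is finite and that
$\inf_{S\setminus S_\ell}\ell>1$.

Take expressions $x=\sum a_ss$ in which $\sum a_s$ tends to
$\varphi(x)=\sum a_s\ell(s)$. The value of $\ell$ on $\sum_{s\notin S_\ell}a_ss$
then tends to zero, and so does that vector. Hence $x\in\sigma_\ell$. This cone
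is a cell, unless $x$ lies in one of the countably many proper subspaces spanned
by subsets of $S$.

{\em Step 4: the support is $P^+$.} Let $x$ range over a compact subset of $\HH$.
Then $(s,x)$ has a positive lower bound, uniform in $s\in S$. If
$x=\sum_{s\in S_\ell}a_ss$ lies in a cell, the equality $1=\sum a_s(s,x)$ gives an
upper bound for $\sum a_s$, hence for $(x,z)$, hence for $|s|_x$ on $S_\ell$. So
the cells are locally finite in $\HH$, and by Step 3 they cover $\Pb\cap\C$.

Let $\lambda\in\Pb$ be a primitive isotropic class. If $x=\sum a_ss\in\HH$ lies
in a cell with $\lambda\notin S_\ell$, then $1\leq C(\sum a_s)^2$ and
$(x,\lambda)\geq c\sum a_s$, so $(x,\lambda)\geq c$. But $(x,\lambda)$ takes
arbitrarily small values on $\Pb_1$. Hence some cell contains $\lambda$.

The union of $\Pb\cap\C$ and the rational isotropic rays of $\Pb$ is convex and
contains all rational points of $\Pb$. So the cells cover $P^+$. They are
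contained in $P^+$, being rational.
\end{proof}

\section{The discriminant governs the volume}\label{sec-volume}

We deduce Proposition \ref{prop-volume} from the fact that
$\bG:=SO(\Lambda_\QQ)$ has Tamagawa number $2$ \cite{weil}. Let $\fa$ be the
lattice of elements $A$ of the Lie algebra of $\bG$ with
$A\Lambda^*\subset\Lambda$. These are the skew tensors in
$\Lambda\otimes\Lambda$, so $\fa\cong\wedge^2\Lambda$. Let $\omega$ be an
invariant form of top degree on $\bG$, with value $\pm1$ on a basis of $\fa$. We
use the measures it defines on $\bG(\RR)$ and $\bG(\QQ_p)$. Set
$\Lambda_p:=\Lambda\otimes\ZZ_p$ and $\fa_p:=\fa\otimes\ZZ_p$. Let
$K_p\subset\bG(\QQ_p)$ be the group of stable isometries of $\Lambda_p$ of
determinant $1$.

\begin{lem}\label{lem-density}
We have $c\leq\vol(K_p)\leq C$ for every prime $p$.
\end{lem}

\begin{proof}
Set
\[
U_p:=\{A\in\fa_p : 1-A/2\in GL(\Lambda_p)\},\quad
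K_p':=\{g\in K_p : (1+g)/2\in GL(\Lambda_p)\}.
\]
The Cayley transform $g=(1-A/2)^{-1}(1+A/2)$ satisfies
\[
(1+g)/2=(1-A/2)^{-1},\qquad g-1=(1-A/2)^{-1}A.
\]
So it is a bijection from $U_p$ to $K_p'$. We have
$g^{-1}dg=(1+A/2)^{-1}\,dA\,(1-A/2)^{-1}$, so its Jacobian is the unit
$\det(1-A/2)^{1-\rho}$. Therefore $\vol(K_p')=\vol(U_p)\leq1$.

The set $U_p$ contains $2p\,\fa_p$. For $p>2\rho$ it has volume at least $1/2$,
because $\det(1-A/2)$ reduces modulo $p$ to a non-zero polynomial of degree at
most $\rho$. This proves the lower bound.

For the upper bound we cover $K_p$ by a bounded number of translates of $K'_p$.
If $p=2$, then $K_p'$ contains the kernel of the action of $K_p$ on
$\Lambda/4\Lambda$. Let $p$ be odd. Suppose that $g_1,\dots,g_k\in K_p$ satisfy
$\det(g_i+g_j)\equiv0$ modulo $p$ for all $i\neq j$. The matrix
$(\det(g_i+g_j))_{i,j}$ is then invertible modulo $p$. On the other hand, the
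expansion of $\det(g+g')$ as a sum of products of a minor of $g$ and a minor of
$g'$ shows that its rank is at most $4^\rho$. So $k\leq4^\rho$. If the family is
maximal, the sets $g_iK_p'$ cover $K_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-volume}]
Let $\nu$ be the number of primes dividing $2\Delta$, and set $K:=\prod K_p$. For
$p\nmid2\Delta$, the volume of $K_p$ is $p^{-\dim\bG}|SO(\Lambda/p\Lambda)|$. This
is $1+O(p^{-2})$, since $\rho\geq3$. Lemma \ref{lem-density} thus gives
$C^{-\nu}\leq\vol(K)\leq C^\nu$.

By strong approximation for the spin group, $\bG(\QQ)\bG(\RR)K$ is a subgroup of
the adelic group $\bG(\Ad)$ and contains the kernel of the spinor norm. The
spinor norm takes all values on $\bG(\QQ)$ and on $\bG(\RR)$, and all unit values
on $K_p$ for $p\nmid2\Delta$ \cite[101:8 and 92:5]{omeara}. So the index $m$ of
this subgroup is at most $2^{\nu+1}$. The Tamagawa formula reads
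\[
\vol\big(\bG(\RR)/(\bG(\QQ)\cap K)\big)\cdot\vol(K)=2/m.
\]
The norm $|\cdot|_x$ induces a norm on $\wedge^2\Lambda_\RR$, in which $\fa$ has
covolume $\Delta^{(\rho-1)/2}$. Hence the measure on $\bG(\RR)\cong SO(1,n)$ is
$\Delta^{-(\rho-1)/2}$ times a Haar measure independent of $\Lambda$. By Lemma
\ref{lem-group}(\ref{index}), the first factor above is thus within a bounded
factor of $\Delta^{-(\rho-1)/2}\vol(\HH/\Gamma)$. We obtain
\[
C^{-\nu}\leq\Delta^{-(\rho-1)/2}\vol(\HH/\Gamma)\leq C^\nu.
\]
Finally, $C^\nu=O(\Delta^\epsilon)$, because $C\leq p^\epsilon$ for all but
finitely many primes $p$.
\end{proof}

\section{The thick part of a chamber has logarithmic diameter}
\label{sec-diameter}

We now prove Proposition \ref{prop-diameter}. The spectral gap is a property of
$\HH/\Gamma$, whereas we need short paths which cross no wall. The following
lemma lets us cut a function off along the walls at little cost. Let $U$ be the
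set of points of $P_1$ within distance $1$ of a wall.

\begin{lem}\label{lem-layer}
For every $\eta>0$ there is a number $\Delta_0$, depending only on $\eta$ and on
the deformation class, with the following property. Assume that
$\Delta>\Delta_0$. Let $f:P_1\to(0,1]$ be a $G$-invariant function such that
$\log f$ is $\frac14$-Lipschitz. Then
\[
\int_{U/G}f^2\leq\eta\int_{P_1/G}f^2.
\]
\end{lem}

\begin{proof}
{\em Step 1: the cusps.} Choose $s>0$ with $e^{-s/2}\leq\eta/2$, and set
$\tau:=\tau_0e^{-s}$. Move each point of $P_1$ which is not $\tau$-thick
vertically downwards, through the distance $s$. By Lemma \ref{lem-cusp}, applied
with $\tau_0$, this is an injective $G$-equivariant map to $P_1$. It multiplies
volume by $e^{(n-1)s}\geq e^s$ and changes $f^2$ by a factor at most $e^{s/2}$.
So these points contribute at most $\frac\eta2\int_{P_1/G}f^2$.

Let $U'$ be the set of $\tau$-thick points of $U$, and let $\delta$ be as in
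Lemma \ref{lem-fat}. Let $R\geq1$. The constants below depend on $\tau$ but not
on $R$. Assume that
\begin{equation}\label{eq-large}
\sqrt\Delta>\big(\sqrt Ne^{2R+3}\big)^\rho.
\end{equation}
For $x\in U'$, let $A_x$ be the set of $z\in P_1$ such that $d(x,z)\leq R+1$ and
\begin{equation}\label{eq-A}
|(z,w)|\geq\tfrac\delta8\,e^R|w|_x\quad
\mbox{for all} \ w\in W \ \mbox{with} \ d(z,w^\perp)\leq R+2.
\end{equation}

{\em Step 2: $\vol(A_x)\geq ce^R$.} Let $W_x$ be the set of $w\in W_P$ with
$d(x,w^\perp)\leq2R+3$. It is not empty. It does not span $\Lambda_\RR$, by
(\ref{eq-wall}), (\ref{eq-large}) and Hadamard's inequality. Choose $u\neq0$
orthogonal to $W_x$, with $(u,x)\leq0$. The set
$\{v\in\overline\C:(v,x)\leq5/4\}$ is compact and contains the vector $\hat x$ of
Lemma \ref{lem-fat}. So the half line $\hat x+\RR_{\geq0}u$ meets the boundary of
$\C$, at a point $\zeta$ with $(\zeta,x)\leq5/4$. For $w\in W_x$ we have
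\[
(\zeta,w)=(\hat x,w)\geq\delta|w|_x.
\]
In particular $\zeta\neq0$. Hence $\zeta=a(x+v_0)$, where $0<a\leq5/4$ and $v_0$
is a unit vector of $x^\perp$.

Let $v\in x^\perp$ be a unit vector with $|v-v_0|_x\leq\delta/4$. Then
$(x+v,w)\geq\frac\delta2|w|_x$ for $w\in W_x$. The geodesic leaving $x$ in the
direction $v$ is $\gamma(t)=e^{-t}x+\sinh(t)(x+v)$. Thus
\[
(\gamma(t),w)\geq\tfrac\delta2\sinh(t)\,|w|_x\quad
\mbox{for} \ w\in W_x, \ t\geq0.
\]
Let $R\leq t\leq R+1$. All other walls are at distance greater than $R+2$ from
$\gamma([0,t])$. It follows that $\gamma(t)\in A_x$. As $v$ and $t$ vary, these
points fill a volume at least $ce^{(n-1)R}\geq ce^R$.

{\em Step 3: for fixed $z$, the set $\{x'\in U':z\in A_{x'}\}$ has bounded
volume.} Fix one point $x$ of this set, and let $x'$ be any other. Choose a wall
$w^\perp$ and a point $p$ on it with $d(x',p)\leq1$. Then $d(z,p)\leq R+2$. By
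(\ref{eq-wall}) we have $|(z,w)|\leq Ce^R$, and so $|w|_x\leq C$, by
(\ref{eq-A}). As $x$ is $\tau$-thick, there are boundedly many possibilities for
$w$.

Let $q$ be the point of $w^\perp$ nearest to $z$. Since $|w|_x^2\geq-(w,w)$,
(\ref{eq-wall}) and (\ref{eq-A}) give $\sinh d(z,q)\geq\frac\delta8e^R$. The
identity $\cosh d(z,p)=\cosh d(z,q)\cosh d(q,p)$ now bounds $d(q,p)$. Hence $x'$
lies in one of a bounded number of balls of bounded radius.

{\em Step 4.} Integrate the inequality $f(x)^2\leq e^{(R+1)/2}f(z)^2$ over the
quotient of $\{(x,z) : x\in U', \ z\in A_x\}$ by the diagonal action of $G$.
Steps 2 and 3 give
\[
ce^R\int_{U'/G}f^2\leq Ce^{R/2}\int_{P_1/G}f^2.
\]
For $R$ large, the contribution of $U'$ is therefore at most
$\frac\eta2\int_{P_1/G}f^2$. Fix such an $R$, and let (\ref{eq-large}) define
$\Delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-diameter}]
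The quotient $P_1/G$ embeds in $\HH/\Gamma$, so $V\leq\vol(\HH/\Gamma)$. Let
$\Delta_0$ correspond to $\eta=1/200$.

Suppose first that $\Delta\leq\Delta_0$. Then $c\leq V\leq\vol(\HH/\Gamma)\leq C$.
The set $\pi(\Pb_1)$ of $\tau$-thick points of $\Pb_1$ is connected. So the
function $d(Gy,\cdot)$ takes on it every integer value between $0$ and
$d(Gy,y')$. Lemma \ref{lem-packing}(\ref{net}) yields $d(Gy,y')\leq CV\leq C$,
and both assertions follow.

Suppose now that $\Delta>\Delta_0$. Set $f:=\exp(-\frac14d(Gy,\cdot))$, and let
$\chi$ be the minimum of $1$ and the distance to the union of the walls. Let $F$
be the $\Gamma$-invariant function on $\HH$ which equals $\chi f$ on $P_1$ and
vanishes outside $\Gamma P_1$. It is Lipschitz. Almost everywhere we have
$|\nabla F|\leq f/4$ on $P_1\setminus U$ and $|\nabla F|\leq5f/4$ on $U$. Lemma
\ref{lem-layer} gives, for the norm of $L^2(\HH/\Gamma)$,
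\[
\|\nabla F\|^2\leq\Big(\frac1{16}+2\eta\Big)\int_{P_1/G}f^2,\qquad
\|F\|^2\geq(1-\eta)\int_{P_1/G}f^2.
\]
In particular $\|F\|\geq c$, by Lemma \ref{lem-packing}(\ref{ball}). Write $F$ as
the sum of a positive constant and a function $F_0$ of mean zero. Lemma
\ref{lem-group}(\ref{gap}) shows that $\|F_0\|^2\leq\frac25\|F\|^2$.

The same construction applies to any chamber $P'$, its stabilizer in $\Gamma$,
and any $\tau$-thick point $y'$ in its closure. Denote the resulting function by
$F'$. Then
\[
\int_{\HH/\Gamma}FF'\geq\Big(\frac35-\frac25\Big)\|F\|\,\|F'\|\geq c.
\]
The integral would vanish if $P'$ were not a $\Gamma$-translate of $P$. Hence the
translates of $P_1$ cover $\HH$ up to measure zero, and $V=\vol(\HH/\Gamma)$.
Taking $P'=P$, we have $FF'\leq\exp(-\frac14d(Gy,y'))$ everywhere, by the
triangle inequality. So $c\leq V\exp(-\frac14d(Gy,y'))$, which is the second
assertion.
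\end{proof}

\section{The facets of the Dirichlet domain lie near its center}
\label{sec-dirichlet}

\begin{proof}[Proof of Proposition \ref{prop-dirichlet}]
Choose a $\tau_0$-thick point $x_*\in P_1$, and consider the Euclidean ball in $P$
provided by Lemma \ref{lem-fat}. An element of $G$ fixing a vector of this ball
moves $x_*$ by at most $2$. There are boundedly many such elements, by Lemma
\ref{lem-packing}(\ref{few}). So the ball contains a ball of radius $c$, no
vector of which is fixed by a non-trivial element of $G$. The lattice $\Lambda$
has a basis of length at most $C\sqrt\Delta$, so the dilate of the smaller ball by
a factor $C\sqrt\Delta$ contains a class $h\in\Lambda$. It has trivial stabilizer
and $(h,h)\leq C\Delta$. The corresponding point $y\in P_1$ is within distance $1$
of $x_*$. It is thus $\tau$-thick for $\tau:=\tau_0/3$. We use the horoballs and
the retraction $\pi$ associated with this $\tau$.

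We claim that
\begin{equation}\label{eq-claim}
d(y,\pi(x))\leq6\log V+C\quad\mbox{for all} \ x\in D_h\cap\HH.
\end{equation}
Both statements of the proposition follow from this. Indeed, a wall through $x$
also passes through $\pi(x)$. If $x$ lies in $gD_h$ as well, then
(\ref{eq-claim}), applied to $g^{-1}x$, bounds $d(gy,\pi(x))$ in the same way.

For $x\in D_h\cap\HH$ we have $d(y,x)=d(Gy,x)$. If $x$ is $\tau$-thick,
Proposition \ref{prop-diameter} therefore gives $d(y,x)\leq4\log V+C$. Assume
that $x\in B_\lambda$, and use the coordinates of Lemma \ref{lem-cusp}. Let
$x_0=\pi(x)$ and $y_0$ be the vertical projections of $x$ and $y$ to the
horosphere $\partial B_\lambda$. Both lie in the convex set $Q\times\{1\}$,
because $\lambda\in\Pb$. The geodesic from $y$ to $x$ lies in $D_h$ and meets
$\partial B_\lambda$ in a $\tau$-thick point. As $y_0$ is the point of
$\partial B_\lambda$ nearest to $y$, we get
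\[
d(y,y_0)\leq4\log V+C.
\]

The stabilizer $G_\lambda$ of $\lambda$ preserves heights and acts on
$\RR^{n-1}$ by Euclidean isometries. Since $x\in D_h$, no point of $G_\lambda y_0$
is closer to $x_0$ than $y_0$ is. Let $l$ be the Euclidean distance from $y_0$ to
$x_0$. Consider the points of the segment joining them at the distances
$0,1,\dots,\lfloor l\rfloor$ from $y_0$. Their $G_\lambda$-orbits are pairwise at
Euclidean distance at least $1$. The other elements of $G$ move
$\partial B_\lambda$ to horospheres at distance greater than $1$ from it. So we
have $\lfloor l\rfloor+1$ points of $\Pb_1$, which are $\tau$-thick and whose
$G$-orbits are pairwise at hyperbolic distance at least $1/2$. Lemma
\ref{lem-packing}(\ref{net}) gives $l\leq CV$. Therefore
\[
d(y_0,x_0)=2\operatorname{arcsinh}(l/2)\leq2\log V+C,
\]
and (\ref{eq-claim}) is proven.
\end{proof}

\end{document}
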